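\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{setting}[proposition]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Rat}{Rat}
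\DeclareMathOperator{\Supp}{Supp}
\numberwithin{equation}{section}

\begin{document}

\title[On multiplicities of divisors on Calabi--Yau threefolds]{On multiplicities of divisors on Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a big $\RR$-divisor on a smooth Calabi--Yau threefold $X$. We show that the largest multiplicity of an effective divisor in the class of $L$ is the same, up to an absolute constant, at all points which lie on no rational curve. We also bound from below the degree of every curve through such a point. The constants are explicit and depend neither on $X$ nor on $L$. If $X$ has no birational fibration, the numerical dimension $\kappa^{\RR}_{\vol}$ of any pseudo-effective class can therefore be computed at any one of these points. The main step is a comparison on $X\times X$ which uses a formal first integral along an elliptic curve.
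\end{abstract}

\maketitle

\section{Introduction}

The numerical dimension of a pseudo-effective divisor $D$ records how quickly the big classes $mD+A$ grow, where $A$ is ample. Their size can be measured globally, by the volume, or locally, by the multiplicities which their members can have at a given point. The second measure governs log canonical thresholds, and it usually depends heavily on the point.

\begin{definition}
Let $L$ be a big $\RR$-divisor on a smooth projective variety $X$. For $x\in X$, let $\pi_x$ be the blow-up of $x$ and $E_x$ its exceptional divisor. The \emph{width} of $L$ at $x$ and the \emph{generic width} of $L$ are
\[
w(L;x)=\max\{s\mid \pi_x^*L-sE_x \text{ is pseudo-effective}\},\qquad w(L)=\inf_{x\in X}w(L;x).
\]
\end{definition}

Extending work of Lesieutre \cite{Le22} and Hoff--Stenger \cite{HS21}, Jiang and Wang \cite{JW22} determined the growth of the volume near the boundary of the movable cone for Calabi--Yau varieties of Picard number two with infinite $\Bir(X)$. Their argument uses the group to move every big class into a fixed compact set of rays. The same argument compares widths at different points, but its constants depend on $X$, and it gives nothing when no large group is known to act.

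Two kinds of uniform estimates are available without a group. Birkar \cite{Bi23} controls the singularities of integral divisors of bounded volume. The differentiation method of Ein--K\"uchle--Lazarsfeld \cite{EKL95}, developed in \cite{HK03, AI20}, applies to arbitrary real classes, but only at very general points. In this paper we obtain uniform estimates on threefolds for arbitrary real classes at special points.

\begin{definition}
A \emph{Calabi--Yau threefold} is a smooth projective threefold $X$ with $K_X\sim 0$ and $h^1(X,\cO_X)=0$. We write $\Rat(X)$ for the union of all rational curves on $X$.
\end{definition}

\begin{theorem}\label{main1}
Let $L$ be a big $\RR$-divisor on a Calabi--Yau threefold $X$. For every point $x\notin\Rat(X)$,
\[
w(L)\le w(L;x)\le 2\cdot 10^7\, w(L).
\]
\end{theorem}

Thus, if $L$ is a $\QQ$-divisor, the infimum of the log canonical thresholds at $x$ of the effective divisors $D\sim_\QQ L$ lies between $(2\cdot10^7w(L))^{-1}$ and $3/w(L)$. Our second result is the corresponding statement for curves. A curve is contained in $\Rat(X)$ exactly when it is rational or lies on a uniruled surface.

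\begin{theorem}\label{main2}
Let $L$ be a big $\RR$-divisor on a Calabi--Yau threefold $X$. For every curve $C\not\subset\Rat(X)$,
\[
\vol_X(L)\le 2\cdot 10^{13}\, w(L)^2\,(L\cdot C).
\]
\end{theorem}

For curves through a very general point, an inequality of this shape is part of the theory of successive minima of Ambro--Ito \cite{AI20}. Here $C$ may be rigid and arbitrarily singular.

\begin{example}
If a birational morphism $X\to Y$ to a projective variety contracts $C$ and $L$ is the pullback of an ample divisor, then $L\cdot C=0<\vol_X(L)$. Hence Theorem~\ref{main2} fails for flopping curves, which occur on Oguiso's threefold \cite[Section 6]{Og14}, and for curves of any genus on a contractible del Pezzo surface.

If $f\colon X\to B$ is an elliptic fibration with fibre $C$, and $L=f^*H+\varepsilon A$ with $H$ and $A$ ample, then both sides of the inequality have order $\varepsilon$.
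\end{example}

Call $X$ \emph{non-fibred} if no minimal model of $X$ has a surjective morphism onto a curve or a surface. The threefolds considered in \cite{Le22, HS21} are non-fibred, since the extremal rays of their movable cones are irrational. For non-fibred threefolds the volume controls all these invariants.

\begin{theorem}\label{main3}
Let $X$ be a non-fibred Calabi--Yau threefold, let $x\notin\Rat(X)$, and let $C\not\subset\Rat(X)$ be a curve. For every big $\RR$-divisor $L$,
\[
\vol_X(L)^{1/3}\le w(L;x)\le 2\cdot10^{9}\vol_X(L)^{1/3},\qquad L\cdot C\ge 10^{-18}\vol_X(L)^{1/3}.
\]
In particular, for $D$ pseudo-effective and $A$ ample,
\[
\kappa^{\RR}_{\vol,\sup}(X,D)=3\limsup_{m\to\infty}\frac{\log w(mD+A;x)}{\log m},
\]
and the same holds for $\kappa^{\RR}_{\vol,\inf}$ with $\liminf$.
\end{theorem}

In Section~\ref{sec3} we prove the lemmas which reduce these statements to the case of a smooth elliptic curve with semistable normal bundle. Such a curve cannot be excluded by adjunction, and it need not move. In Section~\ref{sec4} we use the holomorphic volume form to construct a function on a high order neighbourhood of the curve. This function allows us to produce a twisted symmetric differential vanishing to very high order, and the positivity of the cotangent bundle then gives the required inequality. The theorems are proved in Section~\ref{sec5}.

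\begin{remark}
\begin{enumerate}
\item The normal form in Section~\ref{sec4} follows Arnold \cite{Ar76}, and the function is Birkhoff's formal invariant of an area-preserving map \cite{Bi22}. Constructing a section on $X\times X$ by counting parameters and then differentiating it is a standard device in Diophantine approximation. Different comparisons along the diagonal appear in the recent work on abundance \cite{Op26, HJL26}, whose results are not used here. The estimate at a very general point in Theorem~\ref{main3} is close in spirit to \cite{HK03} and \cite[Section 5]{HJL26}.
\item We do not settle the two conjectures behind \cite{JW22}, namely the Morrison--Kawamata cone conjecture and the finiteness of the birational index in every dimension. Our results are restricted to dimension three and to points outside $\Rat(X)$. The constants have not been optimised.
\end{enumerate}
\end{remark}

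Han--Qi--Zhuang \cite{HQZ25} bound Cartier indices along a minimal model program of general type by comparing log canonical thresholds with volumes. This suggests approaching the birational index through the following question.

\begin{question}
Let $X$ be a Calabi--Yau variety of dimension $n$ in the sense of \cite{JW22}, and let $L$ be an ample $\QQ$-divisor. Is the log canonical threshold of every effective $D\sim_\QQ L$ at least $c_n/w(L)$, where $c_n>0$ depends only on $n$ and $w(L)$ is computed on a resolution?
\end{question}

\section{Preliminaries}

We work over $\CC$ and use the terminology of \cite{KM98}.

\subsection{Notation and conventions}\label{notat}

Curves are projective, reduced and irreducible. We write $N^*_C$ for the conormal bundle of a smooth curve $C$, and $\mu_{\max}$ for the maximal slope of a bundle. A curve on a Calabi--Yau threefold is called \emph{flat} if it is a smooth elliptic curve and $N_C^*$ is semistable. In that case $\det N_C^*$ is trivial by adjunction. By \cite{At57}, $N_C^*$ is then either $P\oplus P^{-1}$ with $\deg P=0$, or the non-split extension of $P$ by $P$ with $P^{2}\cong\cO_C$.

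Let $X$ be a Calabi--Yau threefold. The set $\Rat(X)$ is a countable union of rational curves and uniruled surfaces. Hence a curve $C\not\subset\Rat(X)$ meets it in a countable set, and every prime divisor containing $C$ is non-uniruled.

Let $G$ be either an effective movable $\QQ$-divisor or a non-uniruled prime divisor. The minimal model program for $(X,\varepsilon G)$, with $\varepsilon>0$ small, contracts no divisor. It is therefore a sequence of flops of rational curves
\[
\phi\colon X\dashrightarrow X',
\]
where $X'$ is again a Calabi--Yau threefold \cite{Ko89} and $G'=\phi_*G$ is semi-ample \cite{KMM94}. The map $\phi$ is an isomorphism near each point outside $\Rat(X)$, and sends it to a point outside $\Rat(X')$. If $C$ is a non-rational curve with strict transform $C'$, the negativity lemma gives
\begin{equation}\label{neg}
G\cdot C\ge G'\cdot C'\ge 0,
\end{equation}
and the first inequality is strict unless $\phi$ is an isomorphism near $C$.

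\subsection{Numerical dimensions and widths}

As in \cite{JW22}, $\kappa^{\RR}_{\vol,\sup}(X,D)$ and $\kappa^{\RR}_{\vol,\inf}(X,D)$ are the upper and lower limits of $\log\vol_X(mD+A)/\log m$.

For a big $\QQ$-divisor $L$, the width $w(L;x)$ is the supremum of $\mult_xD$ over all effective $D\sim_\QQ L$. The existence of a member of $|mL|$ with multiplicity at least $r$ at $x$ is a closed condition on $x$. Consequently $w(L)$ is the value of $w(L;x)$ at a very general point. Counting jets gives
\begin{equation}\label{wvol}
w(L)^3\ge\vol_X(L).
\end{equation}

\begin{lemma}\label{reduce}
It suffices to prove the inequalities of Theorems~\ref{main1}, \ref{main2} and~\ref{main3} for ample $\QQ$-divisors $L$.
\end{lemma}

\begin{proof}
The functions $w(-;x)$ and $w(-)$ are concave on the big cone, hence continuous. So we may assume that $L$ is a $\QQ$-divisor. Its section ring is finitely generated. Thus $L\sim_\QQ P+N$, where $P$ is movable and big, $N\ge0$, and every effective $D\sim_\QQ L$ satisfies $D\ge N$. The components of $N$ are uniruled, by Theorem~\ref{bbp} below applied to $(X,\varepsilon D)$.

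Apply Section~\ref{notat} to $P$. Passing from $(X,L)$ to $(X',P')$ preserves the volume, the generic width and the width at $x$, and does not increase the degree of $C$. Finally $P'$ is nef and big, so it is a limit of ample $\QQ$-divisors.
\end{proof}

\subsection{Base loci, adjunction and differential forms}

We will use the following three results.

\begin{theorem}[{\cite[Theorem A]{BBP13}}]\label{bbp}
Let $(Y,B)$ be a projective klt pair with $K_Y+B$ big. Every irreducible component of the stable base locus of $K_Y+B$ is uniruled.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{FH23}}]\label{fh}
Let $\Delta$ be an effective $\QQ$-divisor on a smooth projective variety $X$. Let $C$ be a curve with normalisation $\widetilde C$. Suppose that $(X,\Delta)$ is lc at the generic point of $C$ and that $C$ is an lc centre. Then
\[
(K_X+\Delta)|_{\widetilde C}\equiv K_{\widetilde C}+B+M,\qquad B\ge0,\quad \deg M\ge0.
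\]
If all coefficients of $B$ are less than $1$, then $(X,\Delta)$ is lc near $C$ and $C$ is a minimal lc centre.
\end{theorem}

Recall also that minimal lc centres are normal \cite{Ka97}.

\begin{theorem}[\cite{CP19, GKP16}]\label{cp}
Let $Y$ be a smooth projective variety with $K_Y$ pseudo-effective. If a line bundle $G$ admits a non-zero map to $\Omega_Y^{\otimes r}$, then $rK_Y-G$ is pseudo-effective.
\end{theorem}

\begin{proof}
Take slopes with respect to a movable curve class $\gamma$. By \cite{CP19}, torsion-free quotients of $\Omega_Y$ have non-negative degree, so $\mu_{\max}(\Omega_Y)\le K_Y\cdot\gamma$. By \cite{GKP16}, $\mu_{\max}$ is additive under tensor products. Hence $G\cdot\gamma\le rK_Y\cdot\gamma$, and we conclude by \cite{BDPP13}.
\end{proof}

\section{Multiplicities along surfaces and curves}\label{sec3}

In this section we show that a point of large multiplicity lies on a curve of large multiplicity, and that such a curve is flat.

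\begin{setting}\label{set}
Let $X$ be a Calabi--Yau threefold and let $L$ be an ample $\QQ$-divisor. Put $w=w(L)$ and $t=(L^3)^{1/3}$, so that $t\le w$. For a curve $C$, put
\[
T(C)=\sqrt{L^3/(L\cdot C)}.
\]
\end{setting}

We begin with surfaces.

\begin{lemma}\label{surf}
In Setting~\ref{set}, let $S$ be a non-uniruled prime divisor.
\begin{enumerate}
\item We have $h^0(S,\cO_S(12S))\ge1$ and $h^0(X,12S)\ge2$.
\item For any effective $D\sim_\QQ L$, the coefficients of the non-uniruled components of $D$ add up to at most $12w$.
\item We have $L^3\le 36\,w\,(L^2\cdot S)$.
\item If $S$ has multiplicity $a$ along a curve $C$, then $a(a-1)(L\cdot C)\le S^2\cdot L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A resolution $\widetilde S$ has a non-zero $12$-canonical form by the classification of surfaces. This gives a section of $\omega_S^{12}=\cO_S(12S)$ away from finitely many points, since it is a section on the normalisation lying in the conductor ideal. It extends to $S$, which is Cohen--Macaulay.

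For the second claim we may assume, after flops, that $S$ is semi-ample. The map $H^1(X,11S)\to H^1(X,12S)$ is then injective by \cite[Theorem 2.2]{Ko86}. So sections of $\cO_S(12S)$ lift to $X$.

(2) Fix any point $x$. By (1), each non-uniruled component of $D$ may be replaced by $\frac1{12}$ times a divisor through $x$, without changing the class of $D$. So the sum in question is at most $12w(L;x)$.

(3) By (1), $h^0(S,mL-jS)\le \frac12m^2(L^2\cdot S)+O(m)$ uniformly in $j\ge0$. Restricting successively to $S$ shows that $L-sS$ is big for every rational $0<s<L^3/(3L^2\cdot S)$. By (2), any such $s$ is at most $12w$.

(4) Take a general $H\in|mL|$ with $m$ large and divisible. The curve $\Gamma=S\cap H$ lies on the smooth surface $H$, and has $m(L\cdot C)$ points of multiplicity $a$. Its normalisation is the pullback of $H$ to $\widetilde S$. As $K_{\widetilde S}$ is pseudo-effective,
\[
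2p_a(\Gamma)-2=H^2\cdot S+H\cdot S^2,\qquad 2g(\Gamma)-2\ge H^2\cdot S.
\]
Each point of multiplicity $a$ contributes at least $a(a-1)$ to the difference.
\end{proof}

\begin{lemma}\label{multC}
In Setting~\ref{set}, let $C\not\subset\Rat(X)$ be a curve and let $D=\sum d_iS_i\sim_\QQ L$ be effective. Then
\[
\mult_CD\le T(C)+\sum_{S_i\supset C}d_i\le T(C)+12w.
\]
\end{lemma}

\begin{proof}
Suppose that $a_i=\mult_CS_i\ge1$. Lemma~\ref{surf}(4) and the Hodge index theorem give
\[
(a_i-1)^2(L\cdot C)\le (S_i\cdot L^2)^2/L^3,
\]
that is, $a_i-1\le T(C)(S_i\cdot L^2)/L^3$. Multiply by $d_i$, sum, and use Lemma~\ref{surf}(2).
\end{proof}

Next we pass from points to curves.

\begin{lemma}\label{point}
In Setting~\ref{set}, let $x\notin\Rat(X)$ and let $D\sim_\QQ L$ be effective with $M=\mult_xD>0$.
\begin{enumerate}
\item If $M>3t$, then some curve $C$ through $x$ satisfies $\mult_CD\ge M/3$.
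\item Every curve $C$ through $x$ satisfies $\mult_CD\ge M/3$ or $L\cdot C\ge M/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Delta=\frac3MD$ and $Z=\{y\mid\mult_y\Delta\ge1\}$. The pair $(X,\Delta)$ is klt outside the closed set $Z$. Fix a rational number $\lambda>3/M$. We claim that, given finitely many subvarieties $V_i$ through $x$ and not contained in $Z$, there is an effective $D'\sim_\QQ\lambda L$ which contains no $V_i$ and has $\mult_xD'\ge1$.

Let $\pi\colon Y\to X$ be a log resolution of $(X,\Delta)$ which dominates the blow-up of $x$. Write
\[
K_Y+B+N-G=\pi^*(K_X+\Delta),
\]
where $B$, $N$, $G$ are effective with no common components, the coefficients of $B$ are less than $1$, and those of $N$ are at least $1$. Then $G$ is exceptional, $N$ lies over $Z$, and $N$ contains the strict transform of $E_x$. Take a general effective $A\sim_\QQ(\lambda-3/M)L$ with small coefficients. The pair $(Y,B+\pi^*A)$ is klt, and
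\[
K_Y+B+\pi^*A\sim_\QQ\lambda\pi^*L+G-N
\]
is big because $K_Y$ is effective. Every effective $\QQ$-divisor in this class, after adding $N$ and pushing forward, gives a divisor $D'\sim_\QQ\lambda L$ with $\mult_xD'\ge1$.

Let $Y'$ be the log canonical model of $(Y,B+\pi^*A)$ over $X$ \cite{BCHM10}. It carries a klt pair with the same log canonical ring, and $Y'\to X$ is an isomorphism over $X\setminus Z$. Suppose that the strict transform of $V_i$ lies in the stable base locus on $Y'$. By Theorem~\ref{bbp}, it lies in a uniruled subvariety. This subvariety maps birationally onto a subvariety of $X$ through $x$, contrary to $x\notin\Rat(X)$. So a general member of a sufficiently divisible multiple proves the claim.

For (2), if $C\not\subset Z$ then $\lambda(L\cdot C)=D'\cdot C\ge1$. Let $\lambda$ tend to $3/M$.

For (1), suppose that $x$ is an isolated point of $Z$. Apply the claim three times, each time intersecting the new divisor with those components of the previous intersection cycle which pass through $x$. Since $L$ is ample, discarding the other components only lowers degrees. We obtain $\lambda^3L^3\ge1$, and hence $M\le3t$.
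\end{proof}

Let $b>0$. We say that an effective $\QQ$-divisor $D$ is \emph{$b$-small along} a curve $C$ if $D\cdot C\le b$ and every component of $D$ containing $C$ has coefficient at most $b$.

\begin{proposition}\label{flat}
Let $C$ be a non-rational curve on a Calabi--Yau threefold $X$. Suppose that $D$ is $b$-small along $C$ and that $\mult_CD>5b$.
\begin{enumerate}
\item The curve $C$ is flat.
\item If $D'$ is $b$-small along $C$ and $M=\mult_yD'>5b$ for some $y\in C$, then $\mult_CD'\ge M/3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\nu=\mult_CD$. Let $\Delta_0$ be either $0$ or $\frac3MD'$, and suppose that $(X,\Delta_0)$ is klt at the generic point of $C$. Let $\lambda$ be the log canonical threshold of $D$ for $(X,\Delta_0)$ at that point, so that $0<\lambda\le2/\nu$. Then $\Delta=\Delta_0+\lambda D$ has degree less than $1$ on $C$, and its components through $C$ have coefficients less than $1$. So $C$ is an lc centre. By Theorem~\ref{fh}, $\widetilde C$ has genus one and $\deg B<1$. Therefore $(X,\Delta)$ is lc near $C$, and $C$ is smooth.

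For $\Delta_0=\frac3MD'$ this is impossible, since $\mult_y\Delta>3$. So $(X,\frac3MD')$ is not klt at the generic point of $C$, which proves (2). The case $\Delta_0=0$ shows that $C$ is a smooth elliptic curve.

Suppose that $N_C^*$ is unstable. Starting from $(X_0,C_0,D_0)=(X,C,D)$, we construct a sequence of blow-ups. If the conormal bundle $N_j^*$ of $C_j\subset X_j$ is unstable, let $X_{j+1}$ be the blow-up of $C_j$, with exceptional divisor $E_{j+1}$. Let $C_{j+1}\subset E_{j+1}$ be the section given by the quotient of $N_j^*$ by its maximal destabilising subbundle. Let $D_{j+1}$ be the strict transform of $D_j$. Put
\[
e_j=E_j\cdot C_j,\quad k_j=\deg N_j^*,\quad \nu_j=\mult_{C_j}D_j,\quad \delta_j=-D_j\cdot C_j.
\]
The numbers $\nu_j$ do not increase. Since $k_j=K_{X_j}\cdot C_j$, we have
\begin{equation}\label{rec}
k_j=e_1+\dots+e_j=\mu_{\max}(N^*_{j-1}),\qquad \delta_j=\sum_{i=1}^j\nu_{i-1}e_i-D\cdot C
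\end{equation}
for $j\ge1$. The leading term along $C_j$ of an integral multiple $mD_j$ is a non-zero section of $\Sym^{m\nu_j}N_j^*\otimes\cO(mD_j)$. Hence
\begin{equation}\label{lead}
\nu_j\,\mu_{\max}(N_j^*)\ge\delta_j.
\end{equation}

Put $\theta=(\nu-b)/2>2b$. We show by induction on $j\ge1$ that $C_j$ is defined and
\begin{equation}\label{ind}
e_1\ge\dots\ge e_j\ge0,\qquad e_1\ge1,\qquad \delta_j\ge\theta(k_j+e_j).
\end{equation}
For $j=1$ we have $k_1=e_1\ge1$ and $\delta_1\ge\nu e_1-b\ge2\theta e_1$.

Assume \eqref{ind}. The bundle $N_j^*$ has the subbundle $\cO_{C_j}(-E_j)$ of degree $-e_j$, with quotient of degree $k_j+e_j$. So $\mu_{\max}(N_j^*)\le k_j+e_j$, and \eqref{lead} yields $\nu_j\ge\theta$. By \eqref{rec} we also have $\delta_j\ge\nu_jk_j-b$, so \eqref{lead} yields $\mu_{\max}(N_j^*)>k_j-\frac12$. This slope lies in $\frac12\ZZ$, so it is at least $k_j>k_j/2$. Thus $N_j^*$ is unstable and $0\le e_{j+1}\le e_j$. Finally,
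\[
\delta_{j+1}=\delta_j+\nu_je_{j+1}\ge\theta(k_j+e_j+e_{j+1})\ge\theta(k_{j+1}+e_{j+1}),
\]
which completes the induction.

In particular $\nu_j\ge\theta>b$ for every $j$. Over the generic point of $C$, our sequence consists of point blow-ups of a regular surface. After finitely many steps the strict transform of $\Supp D$ is regular or empty at the centre. Then $\nu_j\le b$, a contradiction.
\end{proof}

\section{Flat elliptic curves}\label{sec4}

In this section we prove Theorem~\ref{main2} for flat curves.

\subsection{An approximate first integral}

The holomorphic volume form enters through the following lemma. It is essential that the bound on $s$ is independent of the curve.

\begin{lemma}\label{birk}
Let $C$ be a flat curve on a Calabi--Yau threefold $X$, with ideal sheaf $I$. For every integer $J\ge2$, there are an integer $s$ with $2\le s\le2J$ and a section $u\in H^0(X,I^s/I^{Js})$ whose image in $H^0(X,I^s/I^{s+1})$ is non-zero.
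\end{lemma}

\begin{proof}
\emph{Step 1: choice of a covering.} Write $C=\CC^*/q^{\ZZ}$. The bundle $N_C^*$ is defined by a constant matrix $A$ with eigenvalues $\lambda^{\pm1}$, where the multiplier $\lambda$ defines the line bundle $P$ of Section~\ref{notat}. We may arrange that
\begin{equation}\label{nonres}
q^k\lambda^j\ne1\quad\text{for all } j,k\in\ZZ \text{ with } k\ne0.
\end{equation}
This is automatic if $P$ is not torsion. If $P$ is torsion, it comes from a character of $\pi_1(C)$ with finite cyclic image, and the kernel of such a character contains a primitive element. Choose the covering $\CC^*\to C$ corresponding to this element. Then $\lambda$ can be taken to be a root of unity, and \eqref{nonres} holds because $|q|\ne1$.

Pull back the analytic infinitesimal neighbourhoods of $C$ to this covering. As $\CC^*$ is Stein, we can lift its coordinate $z$ and a frame $\mathbf y=(y_1,y_2)$ of the conormal bundle to all orders. The inverse limit of the rings of functions is then $\cO(\CC^*)[[y_1,y_2]]$. The deck transformation $\varphi$ acts on it with $\varphi^*z=qz+O(\mathbf y)$ and $\varphi^*\mathbf y=A\mathbf y+O(\mathbf y^2)$.

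\emph{Step 2: normal form.} We change coordinates so that
\begin{equation}\label{normal}
\varphi^*z=qz\,e^{a(\mathbf y)},\qquad \varphi^*\mathbf y=\psi(\mathbf y),
\end{equation}
where $a$ and $\psi$ have constant coefficients and $a(0)=0$.

Suppose that this holds in degrees less than $r$. Let $G=\sum_{k\ne0}z^kG_k(\mathbf y)$ be homogeneous of degree $r$ in $\mathbf y$. For $r\ge2$ and $G$ vector-valued, replacing $\mathbf y$ by $\mathbf y+G$ changes the coefficient of $z^k$ in the degree $r$ part of $\varphi^*\mathbf y$ by
\[
q^kG_k\circ A-AG_k.
\]
For $r\ge1$ and $G$ scalar, replacing $z$ by $ze^{G}$ changes the corresponding coefficient of $\log(\varphi^*z/qz)$ by $q^kG_k\circ A-G_k$. This second change does not affect $\varphi^*\mathbf y$ in degrees up to $r$.

By \eqref{nonres}, both operators are invertible for $k\ne0$. For fixed $r$ their inverses are bounded uniformly in $k$, since $q^k$ tends to $0$ or $\infty$. Hence, by the first change followed by the second, all terms with $k\ne0$ can be removed using Laurent series which converge on $\CC^*$. This proves \eqref{normal}.

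\emph{Step 3: the invariant area form.} The holomorphic volume form of $X$ pulls back to
\[
\sum_k z^kg_k(\mathbf y)\,\frac{dz}{z}\wedge dy_1\wedge dy_2,
\]
where the sum is a unit. By \eqref{normal}, invariance under $\varphi$ says that
\[
q^ke^{ka}\,(g_k\circ\psi)\det(d\psi)=g_k\quad\text{for all } k.
\]
If $g_k\ne0$, its term of lowest degree shows that $q^k\lambda^j=1$ for some $j$, so $k=0$. Therefore $\psi$ preserves the formal area form $\sigma=g_0\,dy_1\wedge dy_2$.

\emph{Step 4: the function.} Take the Jordan decomposition $\psi=\psi_{\rm s}\exp(\xi)$ in the pro-algebraic group of formal automorphisms preserving $\sigma$. After a change of the coordinates $\mathbf y$, the semisimple part $\psi_{\rm s}$ is the diagonal linear map with entries $\lambda$ and $\lambda^{-1}$. The vector field $\xi$ vanishes at the origin, preserves $\sigma$, and is fixed by $\psi_{\rm s}$. Hence $\iota_\xi\sigma=dh$ for a unique $h\in\fm^2$, where $\fm=(y_1,y_2)$. This $h$ is invariant under $\psi_{\rm s}$ and $\xi$, and so under $\psi$.

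If $h$ has order at most $2J$, take $u=h$ and let $s$ be its order. Otherwise the coefficients of $\xi$ lie in $\fm^{2J}$, and we take $u=y_1y_2$ and $s=2$. In both cases $u$ is $\varphi$-invariant modulo $\fm^{Js}$. It descends to an analytic section of $I^s/I^{Js}$, which is algebraic by GAGA.
\end{proof}

\subsection{Comparison along the diagonal}

The hypersurface $u(x)=u(x')$ contains the diagonal, and vanishing along it imposes comparatively few conditions. This leads to the main estimate.

\begin{proposition}\label{key}
In Setting~\ref{set}, every flat curve $C\not\subset\Rat(X)$ satisfies
\[
T(C)\le 4\cdot10^6\,w.
\]
\end{proposition}

\begin{proof}
Put $\ell=L\cdot C$ and $T=T(C)$. Take $s$ and $u$ from Lemma~\ref{birk} with $J=6^4$, and put $N=Js\le2J^2$. Let $\cI$ be the ideal of $C\times C$ in $X\times X$. Choose local lifts of $u$ to $\cO_X$ and put $f=\mathrm{pr}_1^*u-\mathrm{pr}_2^*u$. The ideal sheaf
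\[
\fb=(f)+\cI^N
\]
does not depend on the lifts. For $m$ large and divisible, put
\[
\mathcal M=\cO_X(mL)\boxtimes\cO_X(mL),\qquad k=\Bigl\lfloor\frac{mT}{2sJ^{3/4}}\Bigr\rfloor.
\]

\emph{Step 1: $\mathcal M\otimes\fb^k$ has a non-zero section.} Let $\mathcal V=\cI/\cI^2$, a bundle of rank four on $C\times C$. Let $f_0\in H^0(\Sym^s\mathcal V)$ be the initial form of $f$; it is non-zero. We compute the sheaves
\[
\mathcal G_j=(\fb^k+\cI^j)/(\fb^k+\cI^{j+1}),\qquad 0\le j<Nk,
\]
using the local expression $\fb^k=\sum_{i=0}^kf^i\cI^{N(k-i)}$.

If $j<sk$, then $\mathcal G_j=\Sym^j\mathcal V$. If $j\ge sk$, let $i\le k$ be the least integer with $si+N(k-i)\le j$. The summands of $\fb^k$ with smaller index lie in $\cI^{j+1}$. The other summands are divisible by $f^i$, and $f^i\cI^{j-si}\subset\fb^k$. Hence
\[
\mathcal G_j=\Sym^j\mathcal V\big/f_0^{\,i}\Sym^{j-si}\mathcal V.
\]
In both cases $\mathcal G_j$ has rank at most $sk\binom{j+2}{2}$.

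The symmetric powers of $\mathcal V$ are iterated extensions of numerically trivial line bundles on the abelian surface $C\times C$. Their twists by $\mathcal M$ have no higher cohomology, so
\[
h^0(\mathcal M\otimes\mathcal G_j)=(m\ell)^2\operatorname{rank}\mathcal G_j.
\]
Since $\cI^{Nk}\subset\fb^k$, the codimension of $H^0(\mathcal M\otimes\fb^k)$ in $H^0(\mathcal M)$ is at most
\[
(m\ell)^2sk\binom{Nk+2}{3}=\frac{\ell^2T^4}{96}m^6+O(m^5)=\frac{(L^3)^2}{96}m^6+O(m^5).
\]
On the other hand, $h^0(\mathcal M)=\frac{(L^3)^2}{36}m^6+O(m^5)$. So there is a non-zero section $\Phi\in H^0(\mathcal M\otimes\fb^k)$.

\emph{Step 2: the leading term along the diagonal.} Let $r$ be the order of vanishing of $\Phi$ along the diagonal. For general $x$, the section $\Phi(x,-)$ of $mL$ is non-zero and has multiplicity at least $r$ at $x$. Thus
\begin{equation}\label{rw}
r\le mw.
\end{equation}
The leading term of $\Phi$ is a non-zero section
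\[
\eta\in H^0(X,\Sym^r\Omega_X\otimes\cO_X(2mL)).
\]
Let $\nu$ be its order of vanishing along $C$. In local coordinates, the coefficients of $\eta$ are derivatives of $\Phi$ of order $r$, restricted to the diagonal. If $r\le k$, these derivatives lie in $\fb^{k-r}$. The restriction of $\fb$ to the diagonal is $I^N$, because $f$ vanishes there. Therefore
\begin{equation}\label{lower}
\nu\ge N(k-r),
\end{equation}
and this is trivially true if $r>k$.

\emph{Step 3: an upper bound for $\nu$.} Let $\pi\colon Y\to X$ be the blow-up of $C$, with exceptional divisor $E\sim K_Y$. The section $\eta$ gives a non-zero map
\[
\cO_Y(\nu E-2m\pi^*L)\to\Omega_Y^{\otimes r}.
\]
By Theorem~\ref{cp}, $2m\pi^*L-(\nu-r)E$ is pseudo-effective. As $L$ is big, $\pi^*L-cE$ is then big for every $c$ with $0\le c<(\nu-r)/2m$. Lemma~\ref{multC} gives
\begin{equation}\label{upper}
\nu-r\le2m(T+12w).
\end{equation}

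Combining \eqref{rw}, \eqref{lower} and \eqref{upper}, we find
\[
\frac{Nk}{m}\le2T+(N+25)w.
\]
As $m\to\infty$, the left hand side tends to $J^{1/4}T/2=3T$. Hence $T\le(2J^2+25)w\le4\cdot10^6w$.
\end{proof}

\section{Widths and numerical dimensions on Calabi--Yau threefolds}\label{sec5}

We now prove the theorems of the introduction. By Lemma~\ref{reduce}, we may work in Setting~\ref{set}.

\subsection{Arbitrary Calabi--Yau threefolds}

\begin{proof}[Proof of Theorem~\ref{main1}]
The first inequality holds by definition. Let $D\sim_\QQ L$ be effective with $M=\mult_xD>180w$. By Lemma~\ref{point}(1), there is a curve $C$ through $x$ with $\mult_CD\ge M/3>60w$. Since $C\not\subset\Rat(X)$, Lemma~\ref{multC} gives
\[
T(C)\ge M/3-12w\ge M/4.
\]
In particular $L\cdot C=t^3/T(C)^2\le w$. Together with Lemma~\ref{surf}(2), this shows that $D$ is $12w$-small along $C$. So $C$ is flat by Proposition~\ref{flat}(1). Proposition~\ref{key} now gives $M\le4T(C)\le2\cdot10^7w$.
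\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Put $\ell=L\cdot C$. If $C$ is flat, then $L^3=T(C)^2\ell\le2\cdot10^{13}w^2\ell$ by Proposition~\ref{key}. Assume that $C$ is not flat. By \eqref{neg}, $S\cdot C\ge0$ for every prime divisor $S$ containing $C$.

Suppose first that $S\cdot C\ge1$ for all such $S$. Then every effective $D\sim_\QQ L$ is $\ell$-small along $C$, so $\mult_CD\le5\ell$ by Proposition~\ref{flat}(1). Pick $x\in C\setminus\Rat(X)$. Lemma~\ref{point}(2) gives $w(L;x)\le15\ell$. Hence $L^3\le w^3\le15w^2\ell$.

Suppose now that some prime divisor $S\supset C$ has $S\cdot C=0$. Take flops $X\dashrightarrow X'$ after which the strict transform $S'$ is semi-ample. By \eqref{neg}, they give an isomorphism near $C$, and we regard $C$ as a curve on $X'$. The contraction $g\colon X'\to B$ defined by $S'$ maps $C$ to a point $p$.

We claim that $\dim B=1$. Suppose that $\dim B\ge2$. A prime divisor containing $C$ has a multiple which moves, by Lemma~\ref{surf}(1), so it cannot be contracted to $p$. Take general members $G_1,\dots,G_h$ of a very ample system on $B$ which pass through $p$. No two of the divisors $g^*G_i$ share a component containing $C$. For large $h$, their average is therefore $\frac16$-small along $C$, and it has multiplicity at least $1$ along $C$. By Proposition~\ref{flat}(1) the curve $C$ is flat, contrary to our assumption.

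Thus $S'$ lies in a fibre over a curve, and $\omega_{S'}=\cO_{S'}(S')$ is numerically trivial. On the minimal resolution of the normalisation of $S'$, the canonical divisor is numerically the negative of an effective divisor. That divisor is zero, as $S'$ is not uniruled. So $S'$ is normal with Du Val singularities, and the strict transform $\widetilde C$ of $C$ satisfies $\widetilde C^2=2p_a(\widetilde C)-2\ge0$.

If $\widetilde C^2=0$ and $C$ avoids the singular points of $S'$, then $C$ is a smooth elliptic curve whose normal bundle is an extension of line bundles of degree zero. It is then flat, which was excluded. So either $\widetilde C^2\ge2$, or $\widetilde C$ meets an exceptional $(-2)$-curve $G$. Put $\Gamma=\widetilde C$ or $\Gamma=2\widetilde C+G$ accordingly.

The divisor $\Gamma$ lies over $C$, so it can be viewed on a resolution of $S$. There $\Gamma^2\ge2$ and $0<L\cdot\Gamma\le2\ell$. By the Hodge index theorem, Lemma~\ref{surf}(3) and \eqref{wvol},
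\[
4\ell^2\ge2L^2\cdot S\ge\frac{L^3}{18w}\ge\frac{(L^3)^2}{18w^4}.
\]
Hence $L^3\le9w^2\ell$.
\end{proof}

\subsection{Non-fibred Calabi--Yau threefolds}

It remains to compare the generic width with the volume.

\begin{proposition}\label{gap}
In Setting~\ref{set}, if $X$ is non-fibred, then $w\le100t$.
\end{proposition}

\begin{proof}
A non-uniruled prime divisor becomes semi-ample after flops. It is therefore big, and its volume is a positive integer. The cube root of the volume is superadditive on the big cone. So for any effective $D\sim_\QQ L$, the coefficients of the non-uniruled components add up to at most $t$.

Suppose that $w>100t$. Through every $x\notin\Rat(X)$, Lemma~\ref{point}(1) gives a curve $C$ along which some effective $D\sim_\QQ L$ has multiplicity greater than $33t$. By Lemma~\ref{multC}, $T(C)>32t$, and hence $L\cdot C<t$. So $C$ is flat by Proposition~\ref{flat}(1) with $b=t$.

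The Hilbert scheme has countably many components. We thus find a family $\mathcal C\to B$ of smooth elliptic curves with $T(C)>32t$, such that the evaluation map $e\colon\mathcal C\to X$ is dominant. Here $B$ is a smooth irreducible locally closed subvariety of the Hilbert scheme. The normal bundle of a general member is generically generated and has trivial determinant, so it is trivial. Hence $\dim B=2$, and $e$ is \'etale after shrinking $B$.

Vanishing to order $k$ along a member $C$ imposes at most $m(L\cdot C)k(k+1)/2$ conditions on $H^0(X,mL)$. Taking $k=\lceil mT(C)/2\rceil$ with $m$ large, we obtain an effective divisor $D_C\sim_\QQ L$ with $\mult_CD_C>16t$.

Fix a general member $C'\not\subset\Rat(X)$, and suppose that $\deg e\ge2$. Then all but countably many points of $C'$ lie outside $\Rat(X)$ and on a second member. So $C'$ meets infinitely many members $C\not\subset\Rat(X)$. Proposition~\ref{flat}(2), applied to $D_C$ and $D_{C'}$ with $b=t$, gives $\mult_CD_{C'}>5t$ for each of them. But all except finitely many of these curves are not contained in the singular locus of $\Supp D_{C'}$, and for those $\mult_CD_{C'}\le t$. This is a contradiction.

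Hence $e$ is birational and \'etale, so it is an open immersion. Take an irreducible closed one-dimensional subset of $B$ through $[C']$, and let $S$ be the closure of the surface swept out by the corresponding members. Then $S$ is non-uniruled, hence big. However, $S$ is disjoint from a general member of the covering family, which is impossible for a big divisor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
The bounds for $w(L;x)$ follow from \eqref{wvol}, Theorem~\ref{main1} and Proposition~\ref{gap}. By Theorem~\ref{main2} and Proposition~\ref{gap},
\[
t^3\le2\cdot10^{17}\,t^2\,(L\cdot C),
\]
which gives the bound for $L\cdot C$. For the last assertion, apply the bounds for the width to $L=mD+A$ and take logarithms.
\end{proof}

\end{document}
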